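\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PPP}{PPP}

\title[The depth of Poissonian statistics]{The depth of Poissonian statistics in the extremal process of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

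\begin{abstract}
Split the particles of a branching Brownian motion at time $t$ into families according to their ancestor at time $qt$, and keep the maximum of each family. Arguin, Bovier and Kistler proved that, at bounded distance from the front, these maxima converge to a randomly shifted Poisson point process. We determine how far behind the front they remain Poissonian. Given the past at time $qt$, they are close to a Poisson process in total variation down to depth $v$ if and only if $v=o(t^{4/5})$. More generally, if the families are formed at time $s$, with $s$ and $t-s$ large, the critical depth is $\min\{s^{4/5},(t-s)^2\}$, and we compute the limit of the distance at that depth. The limiting process itself is a valid approximation only down to depth $\frac1{\sqrt2}\log t$ if $q\neq1/2$, and $\sqrt2\log t-\sqrt2\log\log t$ if $q=1/2$. Here too we find the limit of the distance.
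\end{abstract}

\maketitle

\section{Introduction}

Branching Brownian motion (BBM) is the basic example of a random field whose correlations are just strong enough to change the statistics of its extremes. One particle starts at the origin and moves as a standard Brownian motion. At rate one it is replaced by $k\ge1$ particles with probability $p_k$, and these evolve independently by the same rule. We assume that $\sum kp_k=2$ and $\sum k^2p_k<\infty$. The positions at time $t$ are denoted by $x_1(t),\dots,x_{n(t)}(t)$, and the natural filtration by $(\cF_t)$.

As observed by McKean \cite{McK}, $U(t,x)=\PP[\max_kx_k(t)>x]$ solves the F-KPP equation
\begin{equation}\label{kpp}
U_t=\tfrac12U_{xx}+f(U),\qquad f(U)=1-U-\sum_kp_k(1-U)^k .
\end{equation}
Let $m(t)=\sqrt2t-c_0\log t$, where $c_0=3/(2\sqrt2)$. Bramson \cite{Br} proved that there are a smooth distribution function $\omega$ and a constant $C>0$ such that
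\begin{equation}\label{wave}
U(t,m(t)+z)\to1-\omega(z)\ \text{ uniformly in }z,\qquad 1-\omega(z)\sim Cze^{-\sqrt2z}\ \text{ as }z\to\infty .
\end{equation}
Lalley and Sellke \cite{LS} showed that $\sqrt2t-\max_kx_k(t)\to\infty$ almost surely, that the derivative martingale
\[
Z(t)=\sum_k\bigl(\sqrt2t-x_k(t)\bigr)e^{-\sqrt2(\sqrt2t-x_k(t))}
\]
converges almost surely to some $Z\in(0,\infty)$, and that $\omega(z)=\E\exp(-CZe^{-\sqrt2z})$.

This formula for $\omega$ suggests a Poisson process at the front, and Arguin, Bovier and Kistler identified it. For $0<q<1$, group the particles alive at time $t$ according to their ancestor at time $qt$, and call the maximum of each group a \emph{cluster-extremum}. The \emph{$q$-thinning} $\Xi^{(q)}(t)$ is the point process of the cluster-extrema, shifted by $-m(t)$. Let $\Xi^0$ be the process which, given $Z$, is a Poisson point process (PPP) with intensity $CZ\sqrt2e^{-\sqrt2x}dx$.

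\begin{theorem}[{\cite[Theorem 2]{ABK}}]\label{old}
For each $0<q<1$, $\Xi^{(q)}(t)$ converges in law to $\Xi^0$. So does $\Xi^{(1-r/t)}(t)$, as $t\to\infty$ and then $r\to\infty$.
\end{theorem}

The picture at bounded distance from $m(t)$ has since been completed. The clusters attached to the Poisson points were described by Arguin, Bovier and Kistler \cite{ABK3} and by A\"id\'ekon, Berestycki, Brunet and Shi \cite{ABBS}. Bovier and Hartung \cite{BH} added the genealogy. Madaule \cite{Mad} and Mallein \cite{Mal} treated branching random walks.

Further behind the front, the known results concern the \emph{number} of particles. Cortines, Hartung and Louidor \cite{CHL} found the growth of the level sets of the limiting extremal process, with refinements in \cite{MRR,HLW}. Flath \cite{Fl} proved a law of large numbers for binary BBM at sublinear distances from $m(t)$. These results do not say whether the cluster-extrema are still Poissonian at a distance which grows with $t$, and we know of no earlier result on this question.

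The purpose of this work is to answer it, in total variation and with the exact thresholds. Section~\ref{results} presents the results, and Section~\ref{proofs} contains their proofs. Section~\ref{open} lists some open problems.

\section{Main results}\label{results}

We let $q$ depend on $t$, and write
\[
s=qt,\qquad u=t-s,\qquad \sigma^2=su/t .
\]
Our only standing assumption is that
\begin{equation}\label{standing}
\min\{s,u\}\to\infty\qquad\text{as }t\to\infty .
\end{equation}
Since the divergence may be arbitrarily slow, this includes the regime of the iterated limit in Theorem~\ref{old}. Note that $\sigma^2\asymp\min\{s,u\}$, where $\asymp$ means that the ratio is bounded above and below by positive constants.

Let $\lambda_t$ be the density of the conditional intensity measure $\E[\Xi^{(q)}(t)\mid\cF_s]$. Let $\mathcal P_v$ be the conditional law, given $\cF_s$, of the restriction of $\Xi^{(q)}(t)$ to $[-v,\infty)$. We compare it with the Poisson process of the same intensity, and with the best of all Poisson processes:
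\[
D_t(v)=\dtv\bigl(\mathcal P_v,\PPP(\lambda_t1_{[-v,\infty)})\bigr),\qquad
D_t^*(v)=\inf_\mu\dtv\bigl(\mathcal P_v,\PPP(\mu)\bigr).
\]
Both distances are random, but they turn out to be asymptotically deterministic. Define
\begin{equation}\label{JI}
J(x)=\int_0^\infty ze^{-xz/s-z^2/(2\sigma^2)}dz,\qquad I(v)=\int_0^v\frac{dx}{J(x)^2},
\end{equation}
and, in terms of the traveling wave,
\[
\psi(z)=e^{z/\sqrt2}\omega'(z),\qquad\Psi(b)=\int_\R\psi(z)\psi(z-b)\,dz,\qquad
\kappa=\frac{\|\Psi\|_{L^2(\R)}}{4\sqrt2\,C}\in(0,\infty).
\]
As usual, $\erf(a)=\frac2{\sqrt\pi}\int_0^ae^{-z^2}dz$. Our main result is the following.

\begin{theorem}\label{main}
Under \eqref{standing},
\[
\sup_{v\ge0}\Bigl|D_t(v)-\erf\bigl(\kappa\sqrt{I(v)}\bigr)\Bigr|\to0\qquad\text{in probability},
\]
and the same holds for $D_t^*$.
\end{theorem}

Since $J(x)\asymp(1/\sigma+x/s)^{-2}$, we have $I(v)\asymp v/\sigma^4+v^5/s^4$. This gives the threshold.

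\begin{corollary}\label{cor}
Let $v_*=\min\{s^{4/5},u^2\}$ and $v=v(t)\ge0$. The following limits hold in probability.
\begin{enumerate}
\item $D_t(v)\to0$ if and only if $v/v_*\to0$, and $D_t(v)\to1$ if and only if $v/v_*\to\infty$. The same is true of $D_t^*$.
\item If $q$ is fixed, then $D_t(at^{4/5})\to\erf\bigl(\kappa a^{5/2}/(\sqrt5\,q^2)\bigr)$.
\item If $u=o(t^{2/5})$, then $D_t(au^2)\to\erf(\kappa\sqrt a)$.
\end{enumerate}
\end{corollary}

The Poisson behavior in Theorem~\ref{old} comes from the law of small numbers: each family is unlikely to reach the window. That mechanism fails at depth $\frac3{\sqrt2}\log\sigma$, which the leading particle at time $s$ reaches with probability of order one. In the windows of Corollary~\ref{cor}, a very large number of families contribute a point with probability close to one. Their regularity is hidden by the Poisson noise of the still more numerous families which arrive by a rare event. At depth $x\gg\sigma$, the former make up a proportion of order $1/J(x)$ of the points, and lower the local variance by that proportion. The deficit becomes detectable when the integral of its square is of order one.

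The next theorem identifies the intensity throughout the Poissonian range. With $x_+=\max\{x,0\}$, put
\[
\Pi(x)=\sqrt{\frac2\pi}\,\frac1{\sigma^3}\int_{x_+}^\infty y(y-x)\exp\Bigl(-\frac{y^2}{2s}-\frac{(y-x)^2}{2u}\Bigr)dy .
\]

\begin{theorem}\label{intensity}
Under \eqref{standing}, for every deterministic $v=v(t)\in[-\sigma/2,s^{5/6}]$,
\[
\frac{\lambda_t(-v)}{C\sqrt2\,e^{\sqrt2v}\,\Pi(v)}\to Z\qquad\text{in probability}.
\]
\end{theorem}

If $v=o(\sigma)$ then $\Pi(v)\to1$, so the intensity of $\Xi^0$ is correct to leading order there. But the window holds exponentially many points, and they reveal very small errors in the intensity. The process $\Xi^0$ itself therefore fails much earlier.

\begin{theorem}\label{limit}
Assume \eqref{standing} and one of the following.
\begin{enumerate}
\item[(a)] $\liminf|q-\frac12|>0$. In this case put $\eps=\sqrt{2/\pi}\,(2q-1)/\sigma$.
\item[(b)] $q=\frac12$. In this case put $\eps=-\frac9{2\sqrt2}\,\frac{\log t}t$.
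\end{enumerate}
Then, uniformly in $v\in\R$, the unconditional laws satisfy
\[
\dtv\Bigl(\Xi^{(q)}(t)|_{[-v,\infty)},\ \Xi^0|_{[-v,\infty)}\Bigr)
=\E\erf\Bigl(\tfrac14|\eps|\sqrt{CZe^{\sqrt2v}}\Bigr)+o(1).
\]
\end{theorem}

Thus, for fixed $q\ne\frac12$, the convergence in Theorem~\ref{old} holds in total variation on $[-v,\infty)$ if and only if $v-\frac1{\sqrt2}\log t\to-\infty$. For $q=\frac12$ the first correction to the shape of the intensity vanishes, and the condition becomes $v-\sqrt2\log t+\sqrt2\log\log t\to-\infty$.

The proofs have two main ingredients. The first is a Poisson approximation for independent points which need not be rare. Below, $\|\cdot\|_\op$ and $\|\cdot\|_\HS$ are the operator and Hilbert--Schmidt norms, and every object depends on an index which tends to infinity.

\begin{lemma}\label{poisson}
Let $X_1,\dots,X_n$ be independent real variables with uniformly bounded densities $f_j$, and let $\lambda=\sum_jf_j$ be positive on an interval $W$. Put $\hat f_j=f_j/\sqrt\lambda\in L^2(W)$ and $K=\sum_j\hat f_j\otimes\hat f_j$. Assume that:
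\begin{enumerate}
\item[(i)] $\|K\|_\op\to0$, $\ \|K\|_\HS\to\Theta\in(0,\infty)$ and $\sum_j\|\hat f_j\|^3\to0$;
\item[(ii)] there is an interval $W'\subset W$ with $|W'|\to\infty$ and $\lambda\ge|W'|^{10}$ on $W'$, such that the restriction $K'$ of the kernel $K$ to $W'\times W'$ satisfies $\|K'\|_\HS\to\Theta$.
\end{enumerate}
Let $P$ be the law of $\sum_j\delta_{X_j}$ restricted to $W$, and $Q_\mu$ the law of $\PPP(\mu)$ on $W$. Then both $\dtv(P,Q_\lambda)$ and $\inf_\mu\dtv(P,Q_\mu)$ converge to $\erf(\Theta/4)$.
\end{lemma}

General upper bounds for such distances can be found in Roos \cite{Ro}. Our proof starts from a multivariate form of the Charlier--Parseval identity; see Zacharovas and Hwang \cite{ZH} for one variable. Han and Niles-Weed \cite{HN} control a related $\chi^2$-divergence through the spectrum of an analogous Gram matrix. Our passage from the second moment to the limit follows the small subgraph conditioning method of Robinson and Wormald, as developed by Janson \cite{Ja}.

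The second ingredient describes the ancestors. Let $y_j=m(s)-x_j(s)$ be their depths, let $\cN=\sum_j\delta_{y_j}$, and put
\[
\nu(y)=\sqrt{2/\pi}\;ye^{\sqrt2y-y^2/(2s)} .
\]

\begin{proposition}\label{counts}
For each $\eta>0$ there are a constant $B$ and events $G=G_s$ such that, for large $s$, $\PP[G]\ge1-\eta$ and the following hold.
\begin{enumerate}
\item[(i)] On $G$ we have $B^{-1}\le Z\le B$, $\ \min_jy_j\ge-B$ and $\cN(-\infty,1)\le B$. Moreover, for integers $k$,
\[
\cN[k,k+1)\ge\nu(k)/B\ \text{ if }B\le k\le s^{9/10},\qquad
\cN[k,k+1)\le e^{\sqrt2k-k^2/(3s)}\ \text{ if }k\ge s^{9/10}.
\]
\item[(ii)] $\E\bigl[\cN[y,y+1)^2;G\bigr]\le B\nu(y)^2$ for $1\le y\le s^{9/10}$.
\item[(iii)] If $h\in(0,1]$ is fixed and $y\to\infty$ with $y\le s^{9/10}$, then
\[
\E\Bigl[\Bigl(\cN[y,y+h)\Big/\int_y^{y+h}\nu\ -Z\Bigr)^2;G\Bigr]\to0 .
\]
\end{enumerate}
\end{proposition}

Part (iii) is an $L^2$ form of Flath's law of large numbers \cite{Fl}, and truncated moment bounds like (ii) appear in \cite{CHL}. We give a proof because we need general offspring laws and the lower bound in (i) at all depths simultaneously.

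\section{Proofs}\label{proofs}

The letter $B$ denotes a finite constant which may change from line to line. It may depend on fixed parameters such as $\eta$, but not on $t$.

\subsection{Poisson approximation}

\begin{proof}[Proof of Lemma~\ref{poisson}]
Let $\Gamma$ and $\Gamma'$ be the Gram matrices of $(\hat f_j)$ in $L^2(W)$ and in $L^2(W')$. They have the same nonzero eigenvalues as $K$ and $K'$. We write $\xi$ for a point configuration in $W$, and $Q=Q_\lambda$.

\emph{Step 1: the likelihood ratio.} For bounded $h$, let $\cE(h)=e^{-\int_Wh\lambda}\prod_{x\in\xi}(1+h(x))$. Then
\[
E_Q[\cE(h)\cE(h')]=e^{\int_Whh'\lambda},\qquad
E_P\,\cE(h)=\prod_j\Bigl(1+\int_Whf_j\Bigr)e^{-\int_Whf_j}.
\]
For $a\in\R^n$ let $h_a=\sum_ja_jf_j/\lambda$, and define
\[
\cL=\prod_j(1+\partial_{a_j})\,\cE(h_a)\Big|_{a=(-1,\dots,-1)} .
\]
The two identities give $E_Q[\cL\,\cE(h)]=E_P\,\cE(h)$ for every $h$. A finite signed measure on configurations is determined by its generating functional, so $\cL=dP/dQ$.

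Let $\zeta=\Gamma^{1/2}(N+iN')/\sqrt2$, with $N,N'$ independent standard Gaussian vectors. Then $E_Q[\cE(h_a)\cE(h_{a'})]=e^{a\cdot\Gamma a'}=\E e^{a\cdot\zeta+a'\cdot\bar\zeta}$. Differentiating in $a$ and $a'$, we obtain
\begin{equation}\label{parseval}
E_Q\cL^2=\E\prod_j\bigl|(1+\zeta_j)e^{-\zeta_j}\bigr|^2 .
\end{equation}

\emph{Step 2: its second moment.} Put $\chi(z)=\min\{|z|,|z|^{3/2}\}$. For all complex $z$,
\[
|(1+z)e^{-z}|^2\le\exp\bigl(-\operatorname{Re}z^2+B\chi(z)^2\bigr).
\]
This follows from Taylor's formula if $|z|\le\frac12$, and otherwise from $|1+z|^2\le e^{2\operatorname{Re}z+|z|^2}$. Next, $\operatorname{Re}\sum_j\zeta_j^2=\frac12(N\cdot\Gamma N-N'\cdot\Gamma N')$. Hence, for fixed $p$,
\[
\E\exp\Bigl(-p\operatorname{Re}\sum_j\zeta_j^2\Bigr)=\det(1-p^2\Gamma^2)^{-1/2}\to e^{p^2\Theta^2/2}.
\]
The variable $R=(\sum_j\chi(\zeta_j)^2)^{1/2}$ is a Lipschitz function of $(N,N')$, with constant at most $\frac32\|\Gamma\|_\op^{1/2}\to0$. Also $\E R^2\le B\sum_j\|\hat f_j\|^3\to0$. By Gaussian concentration, $\E e^{cR^2}\to1$ for every fixed $c$. Applying H\"older's inequality in \eqref{parseval} and letting $p\downarrow1$ gives
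\begin{equation}\label{second}
\limsup E_Q\cL^2\le e^{\Theta^2/2}.
\end{equation}

\emph{Step 3: a quadratic statistic.} Let $T(x)=1_{W'}(x)\,(f_k(x)/\lambda(x))_{k\le n}$, so that $\int TT^\top\lambda=\Gamma'$. By (ii), $|T|\le\delta:=B|W'|^{-5}$, and $\tr\Gamma'\le B|W'|$. Define
\[
S=\Bigl|\int T\,d(\xi-\lambda)\Bigr|^2-\tr\Gamma' .
\]

Consider independent centered vectors $Y_j$ with $|Y_j|\le2\delta$. Suppose that their sum has a covariance $\Sigma$ with $\tr\Sigma\le B|W'|$, $\|\Sigma\|_\op\to0$ and $\|\Sigma\|_\HS\to\Theta$. We claim that
\begin{equation}\label{clt}
\Bigl|\sum_jY_j\Bigr|^2-\tr\Sigma\ \Longrightarrow\ \mathrm N(0,2\Theta^2).
\end{equation}
For a Gaussian vector with covariance $\Sigma$, this follows by diagonalization. In general, replace the $Y_j$ one at a time by Gaussian vectors with the same covariances. If $\phi$ is smooth with bounded derivatives, the third derivative of $y\mapsto\phi(|y|^2-\tr\Sigma)$ has norm at most $B(1+|y|^3)$. Each intermediate sum has fourth moment at most $B(1+\tr\Sigma)^2$. The total error is therefore at most
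\[
B(1+\tr\Sigma)^{3/2}\sum_j\delta\,\E|Y_j|^2\le B\delta|W'|^{5/2}\to0,
\]
which proves \eqref{clt}. This bound does not depend on the number of summands. By binomial approximation it also applies to $\int T\,d(\xi-\mu)$ under $Q_\mu$, with $\Sigma=\int TT^\top d\mu$.

Under $Q$ we have $\Sigma=\Gamma'$. Under $P$ we have $\Sigma=\Gamma'-\Gamma'^2$, because $\E T(X_j)$ is the $j$th column of $\Gamma'$. Since $\tr\Gamma'^2\to\Theta^2$,
\begin{equation}\label{twolimits}
S\Rightarrow\mathrm N(0,2\Theta^2)\ \text{ under }Q,\qquad S\Rightarrow\mathrm N(-\Theta^2,2\Theta^2)\ \text{ under }P .
\end{equation}

Let $(\cL_\infty,S_\infty)$ be a subsequential limit in law of $(\cL,S)$ under $Q$. By \eqref{second}, $\cL$ is uniformly integrable. Hence $\E[\cL_\infty\mid S_\infty]$ is the likelihood ratio of the two normal laws in \eqref{twolimits}. This ratio has second moment $e^{\Theta^2/2}$, while $\E\cL_\infty^2\le e^{\Theta^2/2}$. It follows that $\cL_\infty=\E[\cL_\infty\mid S_\infty]$. So $\dtv(P,Q)=\frac12E_Q|\cL-1|$ converges to the distance between the two normal laws, which is $\erf(\Theta/4)$.

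\emph{Step 4: other intensities.} Take any sequence of measures $\mu$ on $W$, and put $\mathsf H=\int(\sqrt{d\mu}-\sqrt{d\lambda})^2$. Passing to a subsequence, we may assume that $\mathsf H\to\infty$ or that $\mathsf H$ is bounded.

In the first case, the Hellinger affinity $e^{-\mathsf H/2}$ of $Q_\mu$ and $Q$ tends to zero. So there are events whose probability tends to one under $Q_\mu$ and to zero under $Q$. By \eqref{second} it also tends to zero under $P$, and $\dtv(P,Q_\mu)\to1$.

In the second case, use $|\mu-\lambda|\le(\sqrt\mu-\sqrt\lambda)^2+2\sqrt\lambda\,|\sqrt\mu-\sqrt\lambda|$. The trace norm of $\int TT^\top d\mu-\Gamma'$ is then at most
\[
\int|T|^2d|\mu-\lambda|\le\delta^2\mathsf H+2\delta\sqrt{\mathsf H\tr\Gamma'}\to0 .
\]
So $Y=\int T\,d(\xi-\mu)$ satisfies $|Y|^2-\tr\Gamma'\Rightarrow\mathrm N(0,2\Theta^2)$ under $Q_\mu$. Write $\int T\,d(\mu-\lambda)=be$, with $b\in\R$ and $e$ a unit vector. Then $|Y+be|^2\ge|Y|^2-(Y\cdot e)^2$, and $\E(Y\cdot e)^2\to0$. Therefore
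\[
\liminf\bigl(P[S\le-\Theta^2/2]-Q_\mu[S\le-\Theta^2/2]\bigr)\ge\erf(\Theta/4).\qedhere
\]
\end{proof}

\subsection{The ancestors}

We call $w=\sqrt2\tau-x$ the \emph{lag} of a particle at position $x$ at time $\tau$. We use the standard first and second moment formulas in the following form. Start from a particle of lag $w_0$. After a time $T$, the lags of its descendants have mean density
\begin{equation}\label{first}
(2\pi T)^{-1/2}e^{\sqrt2\Delta-\Delta^2/(2T)},\qquad\Delta=w-w_0 .
\end{equation}
If particles are killed at a barrier, this is multiplied by the survival probability of the Brownian bridge from $w_0$ to $w$. Next let $X$ be the sum of a function $\phi$ of the lag over the survivors at the final time. Let $\varrho_\tau$ be the mean density of survivors at time $\tau$, and $\mu(\tau,w)$ the mean contribution to $X$ of one such particle. Then
\begin{equation}\label{many2}
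\E X^2=\E\sum\phi^2+\sum_kk(k-1)p_k\iint\varrho_\tau(w)\,\mu(\tau,w)^2\,dw\,d\tau .
\end{equation}

For $y\ge1$ we use the convex barrier
\[
\ell_y(\tau)=c_0\log\frac{s+y^2}{s-\tau+y^2},\qquad0\le\tau\le s .
\]
Note that $0\le\ell_y\le\ell_1$.

\begin{lemma}\label{bridge}
Consider a Brownian bridge on a subinterval of $[0,s]$ of length $T$, which starts at height $a>0$ above $\ell_y$ and ends at height $d>0$ above $\ell_y$. The probability that it stays above $\ell_y$ lies between $1-e^{-2ad/T}$ and $(1+B/y)(1-e^{-2ad/T})$.
\end{lemma}

\begin{proof}
Let $\beta$ be the height of the bridge above the chord of $\ell_y$. It is a Brownian bridge from $a$ to $d$, so $\PP[\beta>0]=1-e^{-2ad/T}$. By convexity this gives the lower bound.

By the Cameron--Martin formula, the probability is at most $\E[\exp(\int\ell_y''\beta^0);\beta>0]$, where $\beta^0$ is $\beta$ minus its linear interpolation. Given $\beta>0$, the process $\beta$ is a three-dimensional Bessel bridge. It is thus the norm of a Brownian bridge in $\R^3$ between random points of norms $a$ and $d$. Hence $\beta^0\le|\mathbf b|$, where $\mathbf b$ is a standard bridge in $\R^3$. At time $\tau$ before the end, the coordinates of $\mathbf b$ have variance at most $\tau$, and $\ell_y''\le c_0(\tau+y^2)^{-2}$. Since $\int_0^\infty\sqrt\tau(\tau+y^2)^{-2}d\tau\le B/y$, Jensen's inequality gives $\E\exp(\int\ell_y''|\mathbf b|)\le1+B/y$.
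\end{proof}

\begin{proof}[Proof of Proposition~\ref{counts}]
\emph{Step 1: two likely events.} Let $A\ge1$, and let $G'$ be the event that all particles satisfy $w+A>\ell_1(\tau)$ at all times $\tau\le s$. By \eqref{wave}, the variables $\max_kx_k(\tau)-\sqrt2\tau+c_0\log(1+\tau)$, $\tau\ge0$, are tight. For large $A$, the first particle to violate the condition therefore has, with probability at least $\frac12$, a descendant above $\sqrt2s-c_0\log(1+s)+A/2$ at time $s$. By tightness again, $\PP[G']\to1$ as $A\to\infty$, uniformly in $s$. We fix a large $A$. On $G'$, all $y_j\ge-A$.

Let $r=s^{1/20}$, let $w_i$ be the lags at time $r$, and let $M=\sum_ie^{-\sqrt2w_i}$. By \eqref{first}, $\E[M;G']$ is at most the probability that a Brownian motion stays above $-A$ until time $r$, hence at most $A/\sqrt r$. So, for large $B$ and $s$, the event
\[
G''=\{1\le w_i\le3r\text{ for all }i,\quad B^{-1}\le Z(r)\le B,\quad M\le r^{-1/4}\}\in\cF_r
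\]
has probability as close to one as we wish.

Fix $1\le y\le s^{9/10}$ and $0<h\le1$. Call $a=w+A-\ell_y(\tau)$ the \emph{height} of a particle. Let $N$ count the particles with depth in $[y,y+h)$ whose height was positive throughout $[r,s]$. On $G'$ we have $N=\cN[y,y+h)$. Write $N=\sum_iN_i$ according to the ancestors at time $r$, whose heights are $a_i=w_i+A+o(1)$.

\emph{Step 2: the mean.} A particle of depth $y'$ at time $s$ has lag $y'+c_0\log s$ and height
\[
d=y'+A+c_0\log\frac{sy^2}{s+y^2}=y'+O(\log2y).
\]
Apply \eqref{first} and Lemma~\ref{bridge} with $T=s-r$. On $G''$ we have $a_id/T\to0$ and $\Delta^2/(2T)=y'^2/(2s)+o(1)$, uniformly. Hence
\begin{equation}\label{mean}
\E[N\mid\cF_r]=\Bigl(1+o(1)+O\Bigl(\frac{\log2y}y\Bigr)\Bigr)\,Z(r)\int_y^{y+h}\nu\qquad\text{on }G''.
\end{equation}

\emph{Step 3: the contribution of one particle.} Let $\mu$ be the mean contribution to $N$ of a surviving particle of height $a$ at time $s-T$. We claim that, for large $s$,
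\begin{equation}\label{mu}
\mu\le B\nu(y)e^{-1.3a}\times
\begin{cases}e^{-y^2/(10T)}&\text{if }T\le s/2\text{ and }a\le y/10,\\1&\text{otherwise.}\end{cases}
\end{equation}
In \eqref{first} we now have $\Delta=y'-a+A+c_0\log\frac{s(T+y^2)}{s+y^2}\ge y-a$. The survival probability is at most $Bay/T$. Therefore
\[
\mu\le Bay\,e^{\sqrt2(y-a)}\,R\,e^{-(y-a)_+^2/(2T)},\qquad
R=\Bigl(\frac{s(T+y^2)}{T(s+y^2)}\Bigr)^{3/2}\le\min\Bigl\{\frac sT,\,1+\frac{y^2}T\Bigr\}^{3/2}.
\]
Recall that $y/s\to0$. There are three cases.
\begin{itemize}
\item If $T\ge s/2$, use $R\le B$ and $(y-a)_+^2/(2T)\ge y^2/(2s)-ay/s$.
\item If $T\le s/2$ and $a\le y/10$, use $(y-a)^2/(2T)\ge y^2/(2s)+0.15\,y^2/T$.
\item If $a>y/10$, then $y^3e^{y^2/(2s)}\le Be^{a/100}$. For $T\ge1$, combine this with $R\le By^3$. For $T\le1$, ignore the barrier in \eqref{first}, which gives $\mu\le By^3e^{\sqrt2(y-a)}$.
\end{itemize}
This proves \eqref{mu}.

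\emph{Step 4: the second moment.} At time $\tau=s-T$, the heights of the surviving descendants of the $i$th particle have mean density at most
\[
\frac B{\sqrt{\tau-r}}\min\Bigl\{1,\frac{a_ia}{\tau-r}\Bigr\}\Bigl(\frac{s+1}{T+1}\Bigr)^{3/2}e^{\sqrt2(a-w_i)} .
\]
Insert this and \eqref{mu} in \eqref{many2}. The times $\tau\le s/2$ contribute at most $B\nu(y)^2\sqrt{a_i}\,e^{-\sqrt2w_i}$, because $\int_0^\infty\tau^{-1/2}\min\{1,c/\tau\}d\tau=4\sqrt c$. The times $\tau\ge s/2$ contribute at most
\[
B\nu(y)^2a_ie^{-\sqrt2w_i}\int_0^\infty\!\!\int_0^\infty\frac{ae^{-a}}{(1+T)^{3/2}}\Bigl(e^{-y^2/(5T)}+1_{a>y/10}\Bigr)da\,dT\le\frac By\,\nu(y)^2a_ie^{-\sqrt2w_i}.
\]
On $G''$, the diagonal terms sum to at most $B\nu(y)\le B\nu(y)^2/y$. Also $\sum_i\sqrt{a_i}e^{-\sqrt2w_i}\le B\sqrt{Z(r)M}$. Thus
\begin{equation}\label{var}
\sum_i\E[N_i^2\mid\cF_r]\le B\nu(y)^2\bigl(r^{-1/8}+y^{-1}\bigr)\qquad\text{on }G''.
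\end{equation}

\emph{Step 5: conclusion.} Given $\cF_r$, the $N_i$ are independent. So \eqref{mean} and \eqref{var} give (ii) and (iii) for any $G\subset G'\cap G''$ on which $|Z(r)-Z|$ tends uniformly to zero. The last requirement costs only $o(1)$ in probability.

The $N_i$ are nonnegative, and $e^{-x}\le1-x+x^2/2$ for $x\ge0$. For $h=1$ and $y\ge y_0$ large, Chernoff's bound therefore gives, on $G''$,
\[
\PP\bigl[N\le\tfrac12\E[N\mid\cF_r]\bigm|\cF_r\bigr]
\le\exp\Bigl(-\frac{\E[N\mid\cF_r]^2}{8\sum_i\E[N_i^2\mid\cF_r]}\Bigr)\le e^{-\min\{r^{1/8},y\}/B}.
\]
The sum over the integers $y\in[y_0,s^{9/10}]$ is small when $y_0$ and $s$ are large. This gives the lower bound in (i).

The upper bound for $k\ge s^{9/10}$ follows from Markov's inequality and a union bound, since $\E\,\cN[k,k+1)\le Bse^{\sqrt2k-k^2/(2s)}$ by \eqref{first}. Finally, \eqref{first} and Lemma~\ref{bridge} with $y=1$ give $\E[\cN(-\infty,1);G']\le B$. We take for $G$ the intersection of all the likely events found above.
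\end{proof}

\subsection{The conditional intensity}

Let $\varphi_u$ be the density of $\max_kx_k(u)-m(u)$, and put
\[
\tilde\varphi_u(z)=e^{\sqrt2z}\varphi_u(z),\qquad g(z)=ze^{-z^2/(2u)} .
\]
We use Bramson's upper bound \cite[Proposition 8.2]{Br}, in the form given in \cite[Corollary 10]{ABK}. It states that $U(\tau,m(\tau)+z)\le Bz\exp(-\sqrt2z-\frac{z^2}{2\tau}+c_0z\frac{\log\tau}\tau)$ for $z>1$ and large $\tau$. Together with the first moment bound for bounded $\tau$, it yields
\begin{equation}\label{tail}
U(\tau,m(\tau)+z)\le B(1+z_+)e^{-\sqrt2z_+-z_+^2/(4\tau)},\qquad\tau\ge\tfrac12,\ z\in\R .
\end{equation}
The next lemma compares \eqref{kpp} with the heat equation on a half-line, an approach taken from \cite{HNRR,NRR}.

\begin{lemma}\label{density}
As $u\to\infty$, $\varphi_u\to\omega'$ locally uniformly. There are numbers $c_u\to\sqrt2C$ such that, for large $u$,
\begin{align}
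&\varphi_u(z)\le B(1+z_+)e^{-\sqrt2z_+-z_+^2/(8u)},\qquad|\tilde\varphi_u'(z)|\le Be^{-z_+^2/(Bu)}&&(z\in\R),\label{d1}\\
&|\tilde\varphi_u(z)-c_ug(z)|\le B&&(z\ge0),\label{d2}\\
&|\tilde\varphi_u'(z)-c_ug'(z)|\le B\bigl((1+z_+)^{-1}+u^{-1/2}\bigr)&&(z\in\R).\label{d3}
\end{align}
\end{lemma}

\begin{proof}
We use the interior gradient estimate. If $H_\tau=\frac12H_{xx}-S$ on $[\tau-R^2,\tau]\times[x-R,x+R]$, then
\begin{equation}\label{grad}
|H_x(\tau,x)|\le B\bigl(R^{-1}\sup|H|+R\sup|S|\bigr).
\end{equation}
Applied to $U$ with $R=\frac12$, it turns \eqref{tail} into the first bound in \eqref{d1}, for all $u\ge1$. The density $p=-U_x$ solves $p_\tau=\frac12p_{xx}+f'(U)p$, so $p_x$ is bounded for $\tau\ge2$. With \eqref{wave}, this gives the locally uniform convergence.

For $1\le\tau\le u$ and $X\ge0$, let $H(\tau,X)=e^{\sqrt2X}p(\tau,\sqrt2\tau-c_0\log u+X)$. Then $H(u,\cdot)=\tilde\varphi_u$, and
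\[
H_\tau=\tfrac12H_{XX}-S,\qquad S=(1-f'(U))H .
\]
The offspring variance is finite, so $0\le1-f'(U)\le BU$. Put $z=X-c_0\log(u/\tau)$. Then $H=(u/\tau)^{3/2}\tilde\varphi_\tau(z)$, and hence
\begin{equation}\label{source}
H(\tau,0)\le B,\qquad H(1,X)\le Bu^{3/2}e^{-|z|},\qquad0\le S\le B(u/\tau)^{3/2}e^{-|z|}.
\end{equation}
Let $k_T$ be the heat kernel on $(0,\infty)$ with absorption at $0$. For $\tau'\in[3u/4,u]$, Duhamel's formula gives
\[
H(\tau',X)=\int k_{\tau'-1}(X,X')H(1,X')\,dX'-\int_1^{\tau'}\!\!\int k_{\tau'-\tau}(X,X')S(\tau,X')\,dX'd\tau+O(1),
\]
where the last term comes from the boundary values. The times $\tau\ge u/2$ contribute $O(1)$, since $\int_0^\infty k_T(X,X')dT\le2X'$.

For the earlier times, let $E_T(X)=\sqrt{2/\pi}\,XT^{-3/2}e^{-X^2/(2T)}$. The kernel is odd in $X'$, and its derivative at $X'=0$ is $E_T(X)$. Taylor's formula gives
\[
|k_{\tau'-\tau}(X,X')-X'E_{\tau'}(X)|\le BX'(\tau+X'^2)u^{-2},\qquad\tau\le u/2 .
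\]
By \eqref{source}, replacing the kernel by $X'E_{\tau'}(X)$ costs at most
\[
Bu^{-1/2}\log^3u+Bu^{-1/2}\int_1^u\tau^{-1/2}\bigl(1+\log(u/\tau)\bigr)d\tau\le B .
\]
So $H(\tau',X)=\tilde c_uE_{\tau'}(X)+O(1)$ on $[3u/4,u]\times[0,\infty)$, where $\tilde c_u$ depends only on $u$. At $\tau'=u$ this is \eqref{d2}, with $c_ug=\tilde c_uE_u$.

Letting $u\to\infty$ in \eqref{d2} with $z$ fixed shows that $c_u$ is bounded. It also shows that each limit point $c$ satisfies $\omega'(z)=(cz+O(1))e^{-\sqrt2z}$ for $z\ge0$. By \eqref{wave}, $c=\sqrt2C$.

For $z\ge1$, apply \eqref{grad} to $H-\tilde c_uE$ with $R=\frac12\min\{z,\sqrt u\}$. On that cylinder $S\le Be^{-z/2}$, and \eqref{d3} follows. For $z\le1$, both terms on its left side are bounded. The second bound in \eqref{d1} follows from \eqref{d3} if $z\le\sqrt u$. If $z\ge\sqrt u$, apply \eqref{grad} to $H$ with $R=\frac12\sqrt u$, and use $S\le BUH$.
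\end{proof}

From now on we locate a cluster-extremum by its depth $x$ below
\[
m(s)+m(u)=m(t)-\tfrac3{\sqrt2}\log\sigma .
\]
By the branching property, given $\cF_s$ these depths are independent, with densities
\[
f_j(x)=\varphi_u(y_j-x).
\]
Let $\lambda=\sum_jf_j$, so that $\lambda_t(-v)=\lambda(v-\frac3{\sqrt2}\log\sigma)$. Put
\[
\lambda_*(x)=\sqrt2C\sigma^3e^{\sqrt2x}\Pi(x),\qquad L=L(x)=(1/\sigma+x_+/s)^{-1}.
\]
Note that $L\to\infty$ uniformly for $x\le2s^{9/10}$. For $x\ge0$ we have
\begin{equation}\label{Pi}
\sigma^3\Pi(x)=\sqrt{2/\pi}\,e^{-x^2/(2s)}\int_0^\infty(x+z)z\,e^{-xz/s-z^2/(2\sigma^2)}dz .
\end{equation}
From this, and from the definition of $\Pi$ on $[-\sigma,0]$,
\begin{equation}\label{order}
\sigma^3\Pi(x)\asymp(x_++L)L^2e^{-x_+^2/(2s)},\qquad|\Pi'(x)|\le B\,\Pi(x)/L\qquad(x\ge-\sigma).
\end{equation}

We fix $\eta$ and the event $G$ of Proposition~\ref{counts}. Since $\eta$ is arbitrary, convergence in $L^1(G)$ will imply convergence in probability. We call an ancestor \emph{far} if $\lfloor y_j\rfloor>s^{9/10}$.

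\begin{lemma}\label{sums}
Let $x=x(t)\in[-\sigma,s^{5/6}]$ be deterministic. Let $F=F_t$ satisfy $|F(z)|\le B(1+z/L)e^{-z^2/(Bu)}$ for $z\ge0$. Assume that, for each $\delta>0$, the oscillation of $F$ on unit intervals in $[\delta L,L/\delta]$ tends uniformly to zero. Then, in $L^1(G)$,
\[
\sum_{y_j\ge x}e^{-\sqrt2y_j}F(y_j-x)=Z\sqrt{\frac2\pi}\int_{x_+}^\infty F(y-x)\,ye^{-y^2/(2s)}dy+o\Bigl((x_++L)Le^{-x_+^2/(2s)}\Bigr).
\]
\end{lemma}

\begin{proof}
For $y=x_++z$ with $z\ge0$, the integrand is bounded in absolute value by $B(x_++L)e^{-x_+^2/(2s)}e^{-z/(BL)}$. Consider first the depths with $y-x_+\notin[\delta L,L/\delta]$. Their contribution to the integral is an arbitrarily small multiple of $(x_++L)Le^{-x_+^2/(2s)}$ when $\delta$ is small. By Proposition~\ref{counts}(i) and (ii), the same holds in $L^1(G)$ for the sum, apart from the far ancestors. These contribute at most $e^{-s^{4/5}/4}$, which is negligible because $x_+^2/s\le s^{2/3}$.

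Cut the remaining range into intervals of length $h$, and apply Proposition~\ref{counts}(iii) to each. The relative error is $O(h)+o(1)$. Now let $t\to\infty$, then $h\to0$, then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intensity}]
We have $e^{-\sqrt2x}\lambda(x)=\sum_je^{-\sqrt2y_j}\tilde\varphi_u(y_j-x)$. By \eqref{d1} and \eqref{d2}, Lemma~\ref{sums} applies to $F=\tilde\varphi_u/L$, and $F=\sqrt2Cg/L+o(1)$ on $[\delta L,L/\delta]$. The ancestors with $y_j<x$ add at most $B\cN(-\infty,x)$ to $\lambda(x)$. On $G$, this has mean at most $B(1+x_+)e^{\sqrt2x-x_+^2/(2s)}=o(\lambda_*(x))$. Hence
\begin{equation}\label{lln}
\sup_{-\sigma\le x\le s^{5/6}}\E\bigl[|\lambda(x)/\lambda_*(x)-Z|;G\bigr]\to0 .
\end{equation}
Take $x=v-\frac3{\sqrt2}\log\sigma$. Then $\lambda_*(x)=\sqrt2Ce^{\sqrt2v}\Pi(x)$. Since $\log\sigma=o(L)$, \eqref{order} gives $\Pi(x)/\Pi(v)\to1$.
\end{proof}

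\subsection{The critical depth}

\begin{proof}[Proof of Theorem~\ref{main}]
The functions $D_t$ and $D_t^*$ are nondecreasing, and $I$ increases continuously from $0$ to $\infty$. It thus suffices to treat the depth $v$ defined by $I(v)=\theta$, for each fixed $\theta\in(0,\infty)$. Then $v\asymp v_*$ and $\sigma=o(v)$. In our coordinates the window is $x\le V:=v-\frac3{\sqrt2}\log\sigma$. Put
\[
W=[-\sigma,V],\qquad W'=[\sqrt{\sigma V},V].
\]
By \eqref{tail} and Proposition~\ref{counts}, $\E[\int_{-\infty}^{-\sigma}\lambda;G]\le B\sigma^3e^{-\sqrt2\sigma}\to0$. So restricting to $W$ changes $D_t(v)$ by $o(1)$, and it can only decrease $D_t^*(v)$. We also have $D_t^*\le D_t$. It remains to check that the hypotheses of Lemma~\ref{poisson} hold in probability, with $\Theta=4\kappa\sqrt\theta$. The lemma then applies along almost surely convergent subsequences.

\emph{Step 1: a lower bound on the intensity.} For $x\in W$, keep only the ancestors with $y_j-x_+\in[L,2L]$. For these, $\tilde\varphi_u(y_j-x)\ge L/B$ by \eqref{d2}. Proposition~\ref{counts}(i) and \eqref{order} give
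\begin{equation}\label{lower}
\lambda(x)\ge\lambda_*(x)/B\qquad\text{for all }x\in W,\text{ on }G.
\end{equation}
By \eqref{order}, $(\log\lambda_*)'=\sqrt2+o(1)$ uniformly on $[-\sigma,2s^{9/10}]$. In particular, $\lambda\ge e^{\sqrt V}\ge|W'|^{10}$ on $W'$.

\emph{Step 2: domination of the kernel.} We work on $G$. For far ancestors, \eqref{d1} and \eqref{lower} give $\|\hat f_j\|^2\le e^{-(2\sqrt2-o(1))y_j}$. By Proposition~\ref{counts}(i), the sum of these terms tends to zero. We may therefore omit the far ancestors from $K$ and from $\sum_j\|\hat f_j\|^3$.

For the other ancestors, the same bounds and $(\log\lambda_*)'=\sqrt2+o(1)$ give
\[
\hat f_j(x)\le B\lambda_*(y_j)^{-1/2}e^{-|y_j-x|/2},\qquad x\in W.
\]
Let $R_k=\cN[k,k+1)/\lambda_*(k)$ for integers $-B\le k\le s^{9/10}$. By Proposition~\ref{counts} and \eqref{order},
\[
\|R_k\|_{L^2(G)}\le BL(k)^{-2}\le Bv_*^{-1/2}\bigl(1+(k-V)_+\bigr)^2 .
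\]
Since $\lambda_*(k)\ge\sigma^3e^k/B$, it follows that $\sum_j\|\hat f_j\|^3\le B\sum_kR_k\lambda_*(k)^{-1/2}\to0$ in $L^1(G)$. It also follows that, for $x,x'\in W$,
\begin{equation}\label{dom}
K(x,x')\le B\sum_kR_ke^{-|x-k|/2-|x'-k|/2},\qquad
\|K(x,x')\|_{L^2(G)}\le Bv_*^{-1/2}e^{-|x-x'|/3}.
\end{equation}

\emph{Step 3: the limit of the kernel.} Fix $b$, and let $x=x(t)$ be deterministic with $x,x+b\in W'$. By Proposition~\ref{counts}(iii), the measure $\cN(x+dz)/\nu(x)$ converges to $Ze^{\sqrt2z}dz$ on bounded intervals, in $L^2(G)$. We combine this with $\varphi_u\to\omega'$, and bound the terms with large $|y_j-x|$ by \eqref{d1} and Proposition~\ref{counts}(ii). This gives
\[
\frac1{\nu(x)}\sum_jf_j(x)f_j(x+b)\to Z\int\omega'(z)\omega'(z-b)e^{\sqrt2z}dz=Ze^{b/\sqrt2}\Psi(b)\qquad\text{in }L^2(G).
\]
By \eqref{lln}, $\sqrt{\lambda(x)\lambda(x+b)}/\lambda_*(x)\to Ze^{b/\sqrt2}$ in probability. By \eqref{lower}, this ratio is bounded below on $G$. Finally, as $x/\sigma\to\infty$, \eqref{Pi} gives
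\[
\frac{\nu(x)}{\lambda_*(x)}\sim\rho(x):=\frac1{\sqrt2\,CJ(x)},\qquad\text{and}\qquad\rho\le Bv_*^{-1/2}\ \text{ on }[0,v].
\]
The factor $Z$ cancels, and $K(x,x+b)/\rho(x)\to\Psi(b)$ in $L^2(G)$. The convergence is uniform in $x$, because $x(t)$ was arbitrary.

Let $K_*(x,x')=\rho(x)\Psi(x'-x)1_{W'\times W'}(x,x')$. We have $\Psi(b)\le Be^{-|b|/3}$, $|W|\asymp v_*$ and $|W\setminus W'|=o(v_*)$. So \eqref{dom} and dominated convergence in $b$ give
\[
\E\bigl[\|K-K_*\|_\HS^2;G\bigr]\to0,
\]
and the same holds for $K'$. Now $\|K_*\|_\op\le Bv_*^{-1/2}\|\Psi\|_{L^1}\to0$, and
\[
\|K_*\|_\HS^2=\|\Psi\|_{L^2}^2\int_0^v\rho^2+o(1)=\frac{\|\Psi\|_{L^2}^2}{2C^2}\,\theta+o(1)=16\kappa^2\theta+o(1).
\]
This verifies all the hypotheses of Lemma~\ref{poisson}.
\end{proof}

\subsection{Comparison with the limiting process}

For $q=\frac12$ we need one estimate beyond the law of large numbers. The barrier at lag $\frac1{2\sqrt2}\log s$ used in its proof comes from the work of Maillard and Pain \cite{MP}, who describe the fluctuations of sums of this type in much more detail.

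\begin{lemma}\label{half}
Let $s=u$ and $\Upsilon(x)=\sum_je^{-\sqrt2y_j}g'(y_j-x)$. For each $\eta>0$ there are a constant $B$ and a deterministic $x_0=-\frac1{\sqrt2}\log s+O(1)$ such that $\PP[|\Upsilon(x_0)|>B\sqrt{s\log s}]\le\eta$ for large $s$.
\end{lemma}

\begin{proof}
Kill the particles whose lag hits
\[
\gamma(\tau)=\tfrac1{\sqrt2}\log(1+\tau/\sqrt s)-A .
\]
Let $\tau_\gamma$ be the time at which a Brownian motion started at $0$ hits $\gamma$. Then $\PP[\tau_\gamma>\tau]\le A/\sqrt\tau$. The mean number of particles killed by time $s$ is therefore
\[
\E\bigl[e^{\sqrt2\gamma(\tau_\gamma)};\tau_\gamma\le s\bigr]\le e^{-\sqrt2A}\bigl(1+s^{-1/2}\E[\tau_\gamma\wedge s]\bigr)\le(1+2A)e^{-\sqrt2A}.
\]
Choose $A$ so that this is below $\eta/2$, and let $x_0=\gamma(s)-c_0\log s$. If no particle is killed, then $\Upsilon(x_0)=s^{3/2}X$, where $X$ is the sum of $e^{-\sqrt2w}g'(w-\gamma(s))$ over the survivors at time $s$. It suffices to prove that $\E X^2\le Bs^{-2}\log s$.

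A survivor of lag $w=\gamma(\tau)+a$ at time $\tau$ has mean contribution $e^{-\sqrt2w}h_\gamma(\tau,a)$. Here $h_\gamma(\tau,a)=\E[g'(a_s);\text{survival}]$, where $(a_{\tau'})_{\tau'\ge\tau}$ is a Brownian motion with drift $-\gamma'$, started at $a$ and killed at $0$. Comparing with the driftless motion, we find
\begin{equation}\label{surv}
\PP[\text{alive at }\tau']\le a/\sqrt{\tau'-\tau},\qquad\E[a_{\tau'}^2;\text{alive at }\tau']\le a^2+2a\sqrt{\tau'-\tau}.
\end{equation}
In particular, $|h_\gamma(\tau,a)|\le B\min\{1,a/\sqrt{s-\tau}\}$.

For $\tau\le s/2$ there is a cancellation. Let $h(\tau,a)=\int_0^\infty k_{s-\tau}(a,b)g'(b)\,db$ be the same expectation without drift. It is a fixed function of $(\tau/s,a/\sqrt s)$, odd in $a$, with bounded derivatives for $\tau/s\le\frac12$. Because $s=u$, the derivative $\partial_ah(0,0)$ is a multiple of $\int_0^\infty b(1-b^2)e^{-b^2}db=0$. Hence
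\[
|\partial_ah(\tau,a)|\le Bs^{-3/2}(\tau+a^2)\ \text{ for }\tau\le s/2,\qquad|\partial_ah(\tau,a)|\le B(s-\tau)^{-1/2}\ \text{ for }\tau<s .
\]
By It\^o's formula,
\[
h_\gamma(\tau,a)-h(\tau,a)=-\int_\tau^s\gamma'(\tau')\,\E[\partial_ah(\tau',a_{\tau'});\text{alive at }\tau']\,d\tau' .
\]
Since $0\le\gamma'(\tau')\le(\tau'+\sqrt s)^{-1}$, \eqref{surv} bounds this by $B(a/s+a^2s^{-3/2}\log s)$. Therefore
\[
|h_\gamma(\tau,a)|\le B(1+a)^3\bigl(s^{-1}+\tau s^{-3/2}\bigr),\qquad\tau\le s/2 .
\]

The barrier $\gamma$ is concave, so a path above it is also above its chord. By \eqref{first}, the mean density of survivors at time $\tau$ is thus at most $Be^{\sqrt2w}\tau^{-1/2}\min\{1,a/\tau\}$. Also $e^{-\sqrt2w}\le Be^{-\sqrt2a}/(1+\tau/\sqrt s)$. Now \eqref{many2} gives
\[
\E X^2\le\frac B{s^2}+B\int_0^{s/2}\frac{s^{-2}+\tau^2s^{-3}}{\sqrt\tau\,(1+\tau)(1+\tau/\sqrt s)}\,d\tau+\frac B{s^2}\int_0^{s/2}\frac{dT}{1+T}\le\frac{B\log s}{s^2}.\qedhere
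\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
By monotonicity in $v$, we may assume that $\eps^2e^{\sqrt2v}=\alpha\in(0,\infty)$ is fixed. Then $v=O(\log\sigma)=o(v_*)$. By Theorem~\ref{main}, we may replace the thinned process by a Cox process with intensity $\lambda$ on the window $x\le V=v-\frac3{\sqrt2}\log\sigma$. Put $\Lambda(x)=e^{-\sqrt2x}\lambda(x)$. By \eqref{lln},
\begin{equation}\label{level}
\Lambda(V)=(1+o_\PP(1))\sqrt2CZ\sigma^3,\qquad\lambda(V)=(1+o_\PP(1))\sqrt2CZ\alpha\eps^{-2}.
\end{equation}

\emph{Step 1: the slope of the intensity.} We claim that, for each fixed $b_0>0$,
\begin{equation}\label{slope}
\int_{-b_0}^\infty e^{-b/4}\bigl|\Lambda'(V-b)-\eps\sqrt2CZ\sigma^3\bigr|\,db=o_\PP(|\eps|\sigma^3).
\end{equation}
We have $\Lambda'(x)=-\sum_je^{-\sqrt2y_j}\tilde\varphi_u'(y_j-x)$. By \eqref{d1} and Proposition~\ref{counts}, $\E[|\Lambda'(x)|;G]\le B\sigma^2$ for all $x\le\sigma$. So $b\ge\frac12\log^2\sigma$ is negligible in \eqref{slope}, and we need only consider $|x|\le\log^2\sigma$. The estimates below hold in $L^1(G)$, uniformly in such $x$. Note that $\sum_{y_j<x}e^{-\sqrt2y_j}=O(\log^4\sigma)$.

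In case (a), Lemma~\ref{sums} with $F=\tilde\varphi_u'$ and \eqref{d3} give
\[
\Lambda'(x)=-\frac{2CZ}{\sqrt\pi}\int_0^\infty y\Bigl(1-\frac{y^2}u\Bigr)e^{-y^2/(2\sigma^2)}dy+o(\sigma^2)
=\frac{2CZ}{\sqrt\pi}(2q-1)\sigma^2+o(\sigma^2).
\]
This proves \eqref{slope}.

In case (b), \eqref{d3} and Proposition~\ref{counts} give $\Lambda'(x)=-c_u\Upsilon(x)+O(\sigma)$. Lemma~\ref{sums} with $F=\sqrt u\,g''$ gives
\[
\Upsilon'(x)=Z\sqrt{\frac2\pi}\int_0^\infty\Bigl(\frac{3y^2}u-\frac{y^4}{u^2}\Bigr)e^{-y^2/(2\sigma^2)}dy+o(\sigma)=\frac{3Z\sigma^3}t+o(\sigma).
\]
Integrating from the point $x_0$ of Lemma~\ref{half}, we obtain
\[
\Lambda'(V-b)=-c_u\Upsilon(x_0)-c_uZ\sigma^3\,\frac{3(V-x_0)}t+O\bigl((1+|b|)\sigma\bigr)+o(\sigma\log t).
\]
Here $v\sim\sqrt2\log t$, so $V\sim\frac1{2\sqrt2}\log t$ and $-3(V-x_0)/t\sim\eps$. Since $|\eps|\sigma^3\asymp\sqrt t\log t$, Lemma~\ref{half} shows that $\Upsilon(x_0)$ is negligible outside an event of probability $\eta$. This proves \eqref{slope} in case (b).

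Integrating \eqref{slope} and using \eqref{level} yields
\begin{equation}\label{shape}
\sup_{b\ge-b_0}e^{-b/4}\Bigl|\frac{\Lambda(V-b)}{\Lambda(V)}-e^{-\eps b}\Bigr|=o_\PP(|\eps|).
\end{equation}

\emph{Step 2: reduction to an exponential intensity.} Let $\beta$ be the displacement of the initial particle during its life. Let $\mathcal G$ be generated by its lifetime and by the later evolution, seen from its place of death. Given $\mathcal G$, the variable $\beta$ is a nondegenerate Gaussian. The variable $Ze^{-\sqrt2\beta}$ is $\mathcal G$-measurable, since $\sum_ke^{\sqrt2x_k(\tau)-2\tau}\to0$. So is $\lambda(V-\beta)$, on the event that the lifetime is less than $s$. That event has probability tending to one.

For $b\ge0$, define
\[
\hat\lambda(V-b)=\lambda(V-\beta)\,e^{(\sqrt2+\eps)(\beta-b)} .
\]
By \eqref{shape} at $b=\beta$, we have $\hat\lambda(V-b)=(1+o_\PP(|\eps|))\lambda(V)e^{-(\sqrt2+\eps)b}$. Using \eqref{shape} again, and then \eqref{level},
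\[
\int_{-\infty}^V\frac{(\lambda-\hat\lambda)^2}{\hat\lambda}=o_\PP(\eps^2)\,\lambda(V)=o_\PP(1).
\]
This bounds the squared Hellinger distance between the two Poisson laws. So we may replace $\lambda$ by $\hat\lambda$.

\emph{Step 3: the distance.} Write the total mass of $\hat\lambda$ as $C\hat Ze^{\sqrt2v}$. By \eqref{level}, $\hat Z\to Z$ in probability. Moreover,
\[
\log\hat Z=(\sqrt2+\eps)\beta+A_t,\qquad\log Z=\sqrt2\beta+A_\infty,
\]
where $A_t$ and $A_\infty$ are $\mathcal G$-measurable and $A_t\to A_\infty$ in probability. Given $\mathcal G$, these are Gaussian variables whose parameters merge. So the law of $\hat Z$ converges to that of $Z$ in total variation, and we may replace $\hat Z$ by $Z$.

In both processes, the number $N$ of points in the window is now Poisson with random mean $CZe^{\sqrt2v}$. Given $N$, their distances from the lower end of the window are independent exponential variables. The rate is $\sqrt2+\eps$ in our process and $\sqrt2$ in $\Xi^0$. The total variation distance is thus $\E\,d(N)$, where $d(n)$ is the distance between the two exponential samples of size $n$.

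If $n\eps^2\to a\in(0,\infty)$, the central limit theorem shows that the log-likelihood ratio of these samples converges to $\mathrm N(-a/4,a/2)$. Hence $d(n)\to\erf(\sqrt a/4)$. Since $N\eps^2\to CZ\alpha$ in probability, the theorem follows.
\end{proof}

\section{Open problems}\label{open}

\subsection{On the crossover at $q=1/2$}
Theorem~\ref{main} covers every $q=q(t)$ satisfying \eqref{standing}. Theorem~\ref{limit} leaves out the case where $q(t)\to\frac12$ without being equal to it. The two slopes computed in its proof are of the same order when $q-\frac12\asymp t^{-1/2}\log t$, and they can then cancel. In that case we expect the $1$-stable fluctuations of \cite{MP} to enter the limit of the distance. We have not proved this.

\subsection{On other log-correlated fields}
Lemma~\ref{poisson} does not involve BBM. The depth $\min\{s^{4/5},u^2\}$ comes only from the profile $ze^{-z^2/(2\tau)}$, which governs both the density of the ancestors and the tail of the maximum. It is natural to conjecture that Theorem~\ref{main} holds, with other constants, for branching random walks with smooth light-tailed steps. For the two-dimensional Gaussian free field, the maxima over disjoint boxes are independent given the field on the boundaries of the boxes, and one may ask whether the exponent $4/5$ appears there too.

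\end{document}
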